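\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\AFB}{A_{\mathrm{FB}}}

\title{Fermion exchange and the angular observables of the purely baryonic decays $\Lambda_b^0\to np\bar p$ and $\Lambda_b^0\to\Lambda p\bar p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decays $\Lambda_b^0\to np\bar p$ and $\Lambda_b^0\to\Lambda p\bar p$ each receive two factorizable contributions, which differ by the interchange of the two final baryons.
The existing angular analysis treats their relative phase as a free constant and sets it to zero for its reference predictions.
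Fermi statistics is shown to fix this phase to $\pi$.
In the neutron channel, isospin symmetry excludes every other constant value even when rescattering is allowed.
With unchanged hadronic inputs, the forward-backward asymmetry in the $n\bar p$ frame becomes $0.0441$ instead of $4.46\times10^{-4}$, and the reported compensation between mass bins disappears.
The longitudinal $\Lambda$ polarization becomes $-0.596$ in the full region and $-0.822$ for $m(p\bar p)<2.85\,\mathrm{GeV}$, instead of $-0.803$ and $-0.954$.
The CP-averaged branching fraction below this cut falls from $3.00\times10^{-6}$ to $0.68\times10^{-6}$, compared with an upper envelope of $(0.55\pm0.16)\times10^{-6}$ from LHCb data.
An inequality between this rate and the polarization is also derived for arbitrary momentum- and helicity-dependent strong phases.
At the same inputs, it shows that no such phases can reconcile a polarization of $-0.954$ with the measured rate.
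\end{abstract}

\section{Introduction}
\label{sec:1}

Bottom baryons are heavy enough to decay into two baryons and an antibaryon.
The first charmless mode to be calculated was $\Lambda_b^0\to np\bar p$, with a branching fraction of $2.0\times10^{-6}$ from the color-allowed tree amplitude~\cite{GHR}.
The same method gave $3.2\times10^{-6}$ for $\Lambda_b^0\to\Lambda p\bar p$~\cite{HGR}, and a Skyrme-model calculation later gave $1.1\times10^{-6}$ for the neutron mode~\cite{Skyrme}.
LHCb has now observed the $\Lambda$ mode in the region $m(p\bar p)<2.85\,\mathrm{GeV}$~\cite{LHCb26}.

The most complete theoretical treatment is the angular and spin analysis of Geng and Han~\cite{GH}.
It includes both ways of sharing the final baryons between the heavy-baryon transition and the pair-production current, and it combines them with a free constant phase $\delta$.
The reference results are quoted at $\delta=0$.
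They include an almost vanishing $n\bar p$-frame asymmetry, attributed to compensation between mass regions, and a $\Lambda$ polarization close to $-1$ below the cut.
The corresponding $\Lambda$ rate is several times larger than the data allow.
A phase scan in Ref.~\cite{GH} found a much smaller rate near $\delta=-170^\circ$, but no reason was given to prefer that region.

The present study determines the phase.
The two contributions differ by an exchange of fermions, so factorization gives $\delta=\pi$ once the flavor phases of the form factors are matched.
In the neutron channel, the same value follows from an exact isospin property of the $\Delta I=3/2$ amplitude.
The underlying principles are standard.
They produce the relative sign in M\o ller scattering~\cite{Peskin}, Pauli interference in charm decays~\cite{Guberina}, and the selection rules for $\Lambda N\to NN$~\cite{BlockDalitz}.
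They do not appear to have been applied to the interference in purely baryonic decays.

The sign changes the main conclusions of Ref.~\cite{GH}.
The neutron asymmetry grows by a factor of about one hundred and is positive in every mass bin.
The interference in the $\Lambda$ channel becomes destructive, which weakens the polarization and removes most of the excess over experiment without any fitted parameter.
Since rescattering may add further phases in that channel, bounds that hold for arbitrary phase functions are also derived.
All numerical predictions follow by exact algebra from the integrals published in Ref.~\cite{GH}, and no new phase-space integration is performed.

Section~\ref{sec:2} derives the relative sign within factorization, and Section~\ref{sec:3} gives the isospin argument.
Section~\ref{sec:4} establishes the identities and bounds for the observables.
The predictions and the comparison with LHCb are presented in Section~\ref{sec:5}, followed by the conclusions in Section~\ref{sec:6}.
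Appendix~\ref{app:A} contains an analytic check of the signs of the published overlaps.

\section{Factorized amplitudes and their relative sign}
\label{sec:2}

Section~\ref{sec:2-1} recalls the two contributions.
Their relative sign has a statistical factor, obtained in Section~\ref{sec:2-2}, and a flavor factor, examined in Section~\ref{sec:2-3}.

\subsection{Decay conventions and current products}
\label{sec:2-1}

The notation follows Ref.~\cite{GH}.
The decay is $\Lambda_b^0(P)\to Y(p_1)\,p(p_2)\,\bar p(p_3)$, with $Y=n$ for $q=d$ and $Y=\Lambda$ for $q=s$, and $s_{ij}=(p_i+p_j)^2$.
The external spinors are $u_0,u_1,u_2,v_3$.
The transition matrix elements of $\bar q_N\gamma^\mu(1-\gamma_5)b$ and $\bar q_N(1-\gamma_5)b$ to a baryon $N$ are denoted by $J_N^\mu$ and $S_N^-$.
Their leading form factors are $f_1^N,g_1^N$ and $f_S^N,g_P^N$.
For a light bilinear of flavor $x$, the pair-production matrix elements with Dirac structures $\gamma_\mu$, $\gamma_\mu\gamma_5$ and $1+\gamma_5$ are $V_\mu^x$, $A_\mu^x$ and $D_x^+$.
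They contain the form factors $(F_1,F_2)$, $(g_A,h_A)$ and $(F_S,G_P)$, respectively.

In assignment $13$ the current creates the pair $Y\bar p$, and in assignment $23$ it creates $p\bar p$.
Generalized factorization~\cite{AKL} gives the products~\cite{GH}
\begin{equation}
\label{eq:products}
\begin{aligned}
\cM_{13}&=\frac{G_F}{\sqrt2}\Big[\kappa^{VA}J_p^\mu(V_\mu^{qu}-A_\mu^{qu})+\kappa^{SP}S_p^-D_{qu}^+\Big],\\
\cM_{23}&=\frac{G_F}{\sqrt2}\Big[J_Y^\mu\sum_f(\beta_f^+V_\mu^{ff}-\beta_f^-A_\mu^{ff})+\eta\,S_Y^-D_{qq}^+\Big],
\end{aligned}
\end{equation}
with
\begin{equation}
\label{eq:weights}
\begin{aligned}
\kappa^{VA}&=\lambda_ua_1-\lambda_t(a_4+a_{10}),\qquad
\kappa^{SP}=2\lambda_t(a_6+a_8),\qquad
\eta=\lambda_t(2a_6-a_8),\\
\beta_f^\pm&=\lambda_ua_2\delta_{fu}-\lambda_t\Big[a_3\pm a_5+\tfrac32e_f(a_9\pm a_7)+\delta_{fq}\big(a_4+\tfrac32e_fa_{10}\big)\Big].
\end{aligned}
\end{equation}
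Here $\lambda_r=V_{rb}V_{rq}^*$ and $e_f$ is the quark charge.
The coefficients are $a_{2j-1}=c_{2j-1}+\xi c_{2j}$ and $a_{2j}=c_{2j}+\xi c_{2j-1}$, where $c_i$ are the effective Wilson coefficients and $\xi=1/N_c^{\mathrm{eff}}$.
Strange currents in $p\bar p$ production are neglected.

Every term in $\cM_{13}$ has the form $(\bar u_2\Gamma u_0)(\bar u_1\Gamma'v_3)$, and every term in $\cM_{23}$ has the form $(\bar u_1\Gamma u_0)(\bar u_2\Gamma'v_3)$.
Appendix B of Ref.~\cite{GH} lists these products with no relative sign, and the amplitude is taken there to be
\begin{equation}
\label{eq:ansatz}
\cM(\delta)=\cM_{13}+e^{i\delta}\cM_{23}.
\end{equation}

\subsection{Exchange of the final baryons}
\label{sec:2-2}

Let $b_N^\dagger(k)$ create the baryon $N$ with momentum and spin labels $k$, and let $d^\dagger(k)$ create the antiproton.
These operators anticommute, also for different species, because each baryon field contains three quark fields.
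In factorization, each color-singlet bilinear acts separately on the hadrons through its form factors.
The heavy and light bilinears are therefore represented by
\begin{equation}
\hat J=\sum_{N,k,k_0}J_N(k,k_0)\,b_N^\dagger(k)\,b_{\Lambda_b}(k_0),\qquad
\hat B=\sum_{N',k',k''}B_{N'}(k',k'')\,b_{N'}^\dagger(k')\,d^\dagger(k''),
\end{equation}
where $J_N$ and $B_{N'}$ stand for any of the transition and pair matrix elements above.
The operator $\hat B$ is even in fermion operators and commutes with $b_{\Lambda_b}$.
Acting on the parent with labels $k_0$ thus gives
\begin{equation}
\hat J\hat B\,b_{\Lambda_b}^\dagger(k_0)|0\rangle
=\sum J_N(k,k_0)\,B_{N'}(k',k'')\;b_N^\dagger(k)\,b_{N'}^\dagger(k')\,d^\dagger(k'')|0\rangle .
\end{equation}

Both assignments must be projected on one and the same final state, say $b_p^\dagger(2)b_Y^\dagger(1)d^\dagger(3)|0\rangle$.
The term with $(N,N')=(p,Y)$ already has this order and gives $\cM_{13}$.
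The term with $(N,N')=(Y,p)$ needs one anticommutation and gives $-\cM_{23}$.
The factorized amplitude is therefore
\begin{equation}
\label{eq:main}
\cM=\cM_{13}-\cM_{23},\qquad\text{that is,}\qquad\delta=\pi .
\end{equation}

Reordering the final state changes only the overall sign.
The convention $d^\dagger b^\dagger$ for the pair state would change both terms alike.
The sign is also separate from that of the quark-level Fierz rearrangement.
That rearrangement is an operator identity, already used in Eq.~\eqref{eq:weights}, and it does not involve the hadron states.
The derivation applies unchanged to the CP-conjugate decay.

The pointlike limit illustrates the result.
With $P_{L,R}=(1\mp\gamma_5)/2$, commuting spinors obey
\begin{equation}
\label{eq:fierz}
(\bar u_1\gamma^\mu P_Lu_0)(\bar u_2\gamma_\mu P_Lv_3)=-(\bar u_2\gamma^\mu P_Lu_0)(\bar u_1\gamma_\mu P_Lv_3).
\end{equation}
For equal, constant, left-handed couplings, Eq.~\eqref{eq:main} makes the tree amplitude proportional to $a_1+a_2$.
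This is the familiar pattern of meson decays in which both color topologies contribute~\cite{BSW}.
The choice $\delta=0$ would give $a_1-a_2$.

\subsection{Flavor phases of the form factors}
\label{sec:2-3}

Equation~\eqref{eq:main} requires all form factors to refer to the same one-particle states.
This must be checked, since the transition and pair inputs come from different sources.

For the neutron, take $(p,n)$ to transform like $(u,d)$.
Isospin then gives, for every Dirac structure,
\begin{equation}
\label{eq:isospin}
f^n=f^p,\qquad F^{du}=F^{uu}-F^{dd},
\end{equation}
where $f$ and $F$ denote generic transition and pair form factors.
This is the convention of Ref.~\cite{GH}.

For the $\Lambda$, the sign can be fixed in the flavor $SU(3)$ limit with the standard octet couplings~\cite{Cabibbo}.
The octet matrix $\mathbf B$ has $\mathbf B^1{}_3=p$ and $\mathbf B^2{}_3=n$, and it contains the $\Lambda$ as $\operatorname{diag}(1,1,-2)\Lambda/\sqrt6$.
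The parent is the third component of an antitriplet, and the octet occurs once in $\mathbf3\otimes\bar{\mathbf3}$.
The current $\bar q_i\Gamma b$ therefore produces $\mathbf B^i{}_3$ with a form factor independent of $i$, so that $f^\Lambda=-\sqrt{2/3}\,f^p$.
A light current with flavor matrix $\lambda$ couples through
\begin{equation}
x\operatorname{Tr}(\mathbf B^\dagger\lambda\mathbf B)+y\operatorname{Tr}(\mathbf B^\dagger\mathbf B\lambda)+w\operatorname{Tr}\lambda\,\operatorname{Tr}(\mathbf B^\dagger\mathbf B).
\end{equation}
This gives $(F^{uu},F^{dd},F^{ss})=(x+w,\,w,\,y+w)$ for $p\bar p$ and $F^{su}=(y-2x)/\sqrt6$ for $\Lambda\bar p$.
Combining these relations,
\begin{equation}
\label{eq:su3}
\frac{f^\Lambda}{f^p}=\frac{2F^{su}}{2F^{uu}-F^{dd}-F^{ss}} .
\end{equation}
Both sides acquire the same factor under any rephasing of the baryon states.
Equation~\eqref{eq:su3} therefore holds in every consistent convention.

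The leading pair form factors have the shape $C\,t^{-2}[\ln(t/\Lambda_0^2)]^{-2.148}$, where $t$ is the squared pair mass and $\Lambda_0=0.3\,\mathrm{GeV}$.
For $F_1$, the constants are~\cite{CHT,Huang,HuangReview}
\begin{equation}
\label{eq:constants}
C^{su}=\sqrt{\tfrac32}\,C_\parallel,\qquad
C^{uu}=\tfrac13(5C_\parallel+C_{\overline\parallel}),\qquad
C^{dd}=\tfrac13(C_\parallel+2C_{\overline\parallel}),\qquad C^{ss}=0 .
\end{equation}
Those for $g_A$ follow from $C_\parallel\to C_\parallel+\delta C_\parallel$ and $C_{\overline\parallel}\to-(C_{\overline\parallel}+\delta C_{\overline\parallel})$.
In both cases the right-hand side of Eq.~\eqref{eq:su3} equals $+\sqrt{2/3}$.
The lattice helicity form factors for $\Lambda_b\to p$ and $\Lambda_b\to\Lambda$ are all positive~\cite{DLM,DM}, so the left-hand side is positive as well.
The inputs thus share one phase convention, and no flavor sign compensates the exchange sign.
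Only a sign is taken from $SU(3)$, and symmetry breaking would have to drive a form factor through zero to change it.

One subleading input departs from this pattern.
The constants for $h_A$, which is suppressed by an extra power of $1/t$, were written in Ref.~\cite{Huang} with the opposite $\Lambda$ phase.
They are left as fitted, so that the comparison with Ref.~\cite{GH} involves no change of input.

\section{Isospin structure beyond factorization}
\label{sec:3}

The phase $\delta$ was introduced in Ref.~\cite{GH} to probe hadronic effects outside factorization.
One might therefore expect rescattering to move it to any value.
Section~\ref{sec:3-1} derives an exact property of the neutron amplitude, and Section~\ref{sec:3-2} shows that it forbids such a shift.
Exact isospin symmetry is assumed throughout this section.

\subsection{Antisymmetry of the $\Delta I=3/2$ amplitude}
\label{sec:3-1}

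Consider the combination of color-singlet $V-A$ products
\begin{equation}
O_{3/2}=(\bar ub)(\bar du)+(\bar db)(\bar uu)-(\bar db)(\bar dd).
\end{equation}
Written as $H^{ij}_k(\bar q_ib)(\bar q_jq^k)$, it has $H^{12}_1=H^{21}_1=1$ and $H^{22}_2=-1$.
This tensor is symmetric in its upper indices and traceless, so the operator carries isospin $3/2$.

Since the parent is an isoscalar, the final state has $I=3/2$.
The antiproton supplies only $I=1/2$, and the two nucleons must then have $I=1$.
The amplitude is consequently symmetric in their isospin labels.
By Fermi statistics, it is antisymmetric in their remaining labels:
\begin{equation}
\label{eq:antisym}
\mathcal A(1,2)=-\mathcal A(2,1),\qquad
\mathcal A(1,2)=\langle n(1)\,p(2)\,\bar p(3);\mathrm{out}|O_{3/2}|\Lambda_b^0\rangle .
\end{equation}
The exchange $1\leftrightarrow2$ acts on momenta and spins together.
Equation~\eqref{eq:antisym} refers to the exact outgoing state and includes all nonfactorizable effects.

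\subsection{Constraint on the relative phase}
\label{sec:3-2}

The prescription of Section~\ref{sec:2-1} acts flavor by flavor and so assigns a matrix element to $O_{3/2}$.
The first two operators contribute to $(\cM_{13},\cM_{23})$ with weights $(1,\xi)$ and $(\xi,1)$, through the $\bar du$ and $\bar uu$ pair currents.
The third contributes only to $\cM_{23}$, through the $\bar dd$ current with weight $-(1+\xi)$.
Define $T(1,2)=J_p^\mu(V_\mu^{du}-A_\mu^{du})$.
By Eq.~\eqref{eq:isospin}, the two products are then $(1+\xi)T(1,2)$ and $(1+\xi)T(2,1)$.

Now generalize Eq.~\eqref{eq:ansatz} to
\begin{equation}
\cM=\omega_{13}(s_{13},s_{23})\,\cM_{13}+\omega_{23}(s_{13},s_{23})\,\cM_{23}.
\end{equation}
The complex functions $\omega_a$ are arbitrary, but like $e^{i\delta}$ they are common to all operators.
The exchange $1\leftrightarrow2$ swaps $s_{13}$ and $s_{23}$, so Eq.~\eqref{eq:antisym} becomes
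\begin{equation}
\label{eq:constraint}
\big[\omega_{13}(s_{13},s_{23})+\omega_{23}(s_{23},s_{13})\big]T(1,2)
+\big[\omega_{23}(s_{13},s_{23})+\omega_{13}(s_{23},s_{13})\big]T(2,1)=0 .
\end{equation}

For constant factors this reads $(\omega_{13}+\omega_{23})[T(1,2)+T(2,1)]=0$.
Suppose that the bracket vanished identically.
The spin sum $W=\sum|T(1,2)|^2$ would then be symmetric in $s_{13}$ and $s_{23}$.
At fixed $s_{13}$, $W$ is a polynomial in $s_{23}$, because its form factors depend only on $s_{13}$.
Symmetry would make it a polynomial in $s_{13}$ too.
However, the pair form factors make $W$ equal to $[\ln(s_{13}/\Lambda_0^2)]^{-4.296}$ times a nonzero function that is meromorphic near $s_{13}=\Lambda_0^2$.
It has a branch point there and cannot be a polynomial.
Hence $\omega_{23}=-\omega_{13}$.
In the neutron channel, Eq.~\eqref{eq:ansatz} is compatible with isospin and Fermi statistics only for $\delta=\pi$.

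For momentum-dependent factors, Eq.~\eqref{eq:constraint} gives
\begin{equation}
\omega_{23}(s_{13},s_{23})=-\omega_{13}(s_{23},s_{13})
\end{equation}
wherever $T(1,2)$ and $T(2,1)$ are linearly independent as functions of the spins.
If $\omega_{13}$ has phase $\varphi(s_{13},s_{23})$, the relative phase is
\begin{equation}
\delta=\pi+\varphi(s_{23},s_{13})-\varphi(s_{13},s_{23}).
\end{equation}
A strong phase is thus allowed only as a deviation from $\pi$ that is odd under reflection of the Dalitz plot.

This argument does not extend to the $\Lambda$ channel, since $\Lambda$ and $p$ are not isospin partners.
There, $\delta=\pi$ is the value in the absence of rescattering.
Additional phases in that channel are treated in Section~\ref{sec:4-3}.

\section{Angular observables and polarization}
\label{sec:4}

Section~\ref{sec:4-1} relates the observables for the two signs.
Section~\ref{sec:4-2} bounds one angular integral that is needed later, and Section~\ref{sec:4-3} derives inequalities for the $\Lambda$ polarization.
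The parent is unpolarized throughout.

\subsection{Weighted observables and reversal of the interference}
\label{sec:4-1}

In the $Y\bar p$ rest frame, $z_{13}$ is the cosine of the angle between $Y$ and the direction opposite to the proton.
In the $p\bar p$ rest frame, $z_{23}$ is the cosine of the angle between the proton and the direction opposite to $Y$.
The spin axes are defined in the parent rest frame.
The axis $L$ is along the $\Lambda$ momentum, $T$ is along the part of the proton momentum transverse to it, and $N=L\times T$.

For a phase-space region $\Omega$ and a Hermitian weight $w$ acting on the spins, define
\begin{equation}
\cN[w]=\frac{\tau_{\Lambda_b}}{4m_{\Lambda_b}}\int_\Omega d\Phi_3\;\cM^\dagger w\,\cM,\qquad
\cB=\cN[1],\qquad \cO=\frac{\cN[w]}{\cB}.
\end{equation}
The weight $\operatorname{sgn}z$ gives $\AFB(z)$, and the Pauli matrix of the $\Lambda$ along axis $i$ gives the polarization $\cP_i$.

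Let the subscripts $\pm$ refer to $\cM_{13}\pm\cM_{23}$, and let ``inc'' refer to the sum of the two isolated contributions.
Since $\cN$ is a Hermitian form in the amplitude, $\cN_\pm=\cN_{\mathrm{inc}}\pm\cN_{\mathrm{int}}$, where $\cN_{\mathrm{int}}$ is the cross term for $\delta=0$.
Thus $\cN_-=2\cN_{\mathrm{inc}}-\cN_+$ and $2\cB_{\mathrm{inc}}=\cB_++\cB_-$.
Dividing the first relation by $\cB_-$ gives
\begin{equation}
\label{eq:reflection}
\cO_-=\cO_{\mathrm{inc}}+\frac{\cB_+}{\cB_-}\,(\cO_{\mathrm{inc}}-\cO_+).
\end{equation}
This identity is exact.
It determines the physical value $\cO_-$ whenever the incoherent and $\delta=0$ values are known.

\subsection{Asymmetry of an assignment in its own pair frame}
\label{sec:4-2}

At fixed mass of the pair that it creates, an isolated assignment has an intensity $W(z)=a+bz+cz^2\ge0$ in its own angle~\cite{GH}.
The reason is that the form factors are then constant, while the pair spin trace is at most quadratic in the pair momenta.
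With $W_\pm=W(\pm1/\sqrt3)$,
\begin{equation}
\int_{-1}^1W\,dz=2a+\tfrac23c=W_++W_-,\qquad
\int_{-1}^1\operatorname{sgn}(z)\,W\,dz=b=\tfrac{\sqrt3}{2}(W_+-W_-).
\end{equation}
Both $W_\pm$ are nonnegative, so the second integral is at most $\sqrt3/2$ times the first in magnitude.
Integration over the pair mass preserves this inequality.
For assignment $23$,
\begin{equation}
\label{eq:ownframe}
|A_{\mathrm{FB},23}(z_{23})|\le\frac{\sqrt3}{2}.
\end{equation}

\subsection{$\Lambda$ polarization with arbitrary strong phases}
\label{sec:4-3}

Consider the family
\begin{equation}
\label{eq:family}
\cM=e^{i\varphi_{13}}\cM_{13}-c\,e^{i\varphi_{23}}\cM_{23}.
\end{equation}
The phases are arbitrary real functions of the Dalitz point and of the helicities in the parent rest frame.
The constant $c\ge0$ allows for a different normalization of the second contribution.
This family contains Eq.~\eqref{eq:ansatz} for every $\delta$.
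It does not include rescattering that changes helicities or momenta.

Let $\|X\|^2$ be the branching fraction of an amplitude $X$ in $\Omega$, and let $\Pi$ project on positive $\Lambda$ helicity.
Then $2\|\Pi\cM\|^2=(1+\cP_L)\cB$.
The phases are diagonal in the helicity basis, so they leave unchanged both $\|\cM_a\|$ and
\begin{equation}
x_a\equiv\|\Pi\cM_a\|=\sqrt{\tfrac12(1+\cP_{L,a})\cB_a}\,,\qquad a=13,23 .
\end{equation}
The triangle inequality for $\Pi\cM$ gives
\begin{equation}
\label{eq:band}
2(x_{13}-c\,x_{23})^2\le(1+\cP_L)\,\cB\le2(x_{13}+c\,x_{23})^2 .
\end{equation}

The constant $c$ can be eliminated.
The triangle inequality for $\cM$ itself gives $c\sqrt{\cB_{23}}\le\sqrt{\cB}+\sqrt{\cB_{13}}$.
Inserting this in $\|\Pi\cM\|\ge x_{13}-c\,x_{23}$ yields
\begin{equation}
\label{eq:freec}
\sqrt{\tfrac12(1+\cP_L)\cB}\;\ge\;x_{13}-\epsilon\,\big(\sqrt{\cB}+\sqrt{\cB_{13}}\big),\qquad
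\epsilon=\sqrt{\tfrac12(1+\cP_{L,23})}.
\end{equation}

These bounds are strong because $\epsilon$ is small.
In assignment $23$, the $\Lambda$ inherits the left-handed helicity of the strange quark, as also expected in baryonic $B$-meson decays~\cite{ChuaHou}.
Interference can therefore hardly change the positive-helicity rate.

\section{Numerical results}
\label{sec:5}

Section~\ref{sec:5-1} lists the published quantities that enter the calculation.
The rates, asymmetries and polarizations follow in Sections~\ref{sec:5-2}--\ref{sec:5-4}, and Section~\ref{sec:5-5} turns to CP violation and the data.

\subsection{Adopted inputs}
\label{sec:5-1}

The benchmark is that of Ref.~\cite{GH}, with $N_c^{\mathrm{eff}}=3$, the nominal lattice fits~\cite{DLM,DM} and the pair form factors of Ref.~\cite{Huang}.
``Selected'' means $m(p\bar p)<2.85\,\mathrm{GeV}$.
Tables~\ref{tab:rates} and~\ref{tab:obs} reproduce the integrals used here beside the new results.
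Errors in parentheses are the maximal effects of rounding in the published values and are not hadronic uncertainties.

\begin{table}[htbp]
\centering\small
\caption{Branching fractions in units of $10^{-6}$. The first four numerical columns are from Ref.~\cite{GH}, whose reference value is $\cB_+=\cB_{\mathrm{inc}}+\cB_{\mathrm{int}}$. The physical value is $\cB_-=\cB_{\mathrm{inc}}-\cB_{\mathrm{int}}$.}
\label{tab:rates}
\begin{tabular}{@{}lrrrrrrr@{}}
\toprule
Mode and region & $\cB_{13}$ & $\cB_{23}$ & $\cB_{\mathrm{inc}}$ & $\cB_{\mathrm{int}}$ & $\cB_+$ & $\cB_-$ & $\cB_+/\cB_-$\\
\midrule
Neutron, full & $3.29$ & $0.0742$ & $3.360687$ & $-0.140111$ & $3.2206$ & $\mathbf{3.5008}$ & $0.91996$\\
$\Lambda$, full & $3.84$ & $1.27$ & $5.104369$ & $1.895302$ & $6.9997$ & $\mathbf{3.2091}$ & $2.18122$\\
$\Lambda$, selected & $0.703$ & $1.16$ & $1.860557$ & $1.160213$ & $3.0208$ & $\mathbf{0.7003}$ & $4.31327$\\
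\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering\small
\caption{Asymmetries and polarizations. The incoherent and $\delta=0$ columns are from Ref.~\cite{GH}. The last column follows from Eq.~\eqref{eq:reflection}, except for the interval, which follows from Eq.~\eqref{eq:z23}.}
\label{tab:obs}
\begin{tabular}{@{}llrrr@{}}
\toprule
Mode and region & Observable & Incoherent & $\delta=0$ & Physical sign\\
\midrule
Neutron, full & $\AFB(z_{13})$ & $0.023177$ & $0.000446$ & $0.0441$\\
 & $\AFB(z_{23})$ & --- & $0.856$ & $[0.785,\,0.862]$\\
\midrule
$\Lambda$, full & $\AFB(z_{13})$ & $0.220$ & $0.311$ & $0.022(3)$\\
 & $\AFB(z_{23})$ & $0.435$ & $0.380$ & $0.555(3)$\\
 & $\cP_L$ & $-0.738$ & $-0.803$ & $-0.596(3)$\\
 & $\cP_T$ & $-0.261$ & $-0.226$ & $-0.337(3)$\\
 & $\cP_N$ & $0.00742$ & $0.00781$ & $0.00657(3)$\\
\midrule
$\Lambda$, selected & $\cP_L$ & $-0.929$ & $-0.9537$ & $-0.822(3)$\\
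 & $\cP_T$ & $-0.0324$ & $-0.0458$ & $+0.0254(5)$\\
 & $\cP_N$ & $0.00193$ & $0.00369$ & $-0.00566(5)$\\
\bottomrule
\end{tabular}
\end{table}

The published values do not suffice for every observable.
The Legendre moments, the selected angular asymmetries, the full-region CP asymmetry and the dependence on $N_c^{\mathrm{eff}}$ are also affected by the sign, but they are not recalculated here.

\subsection{Decay rates}
\label{sec:5-2}

With the physical sign, interference raises the neutron rate by $4.2\%$.
It lowers the $\Lambda$ rate by $37\%$ in the full region and by $62\%$ in the selected region.
The cut now retains $21.8\%$ of the $\Lambda$ rate, instead of $43.2\%$.

The small selected rate does not depend on a tuned cancellation.
If $\cM_{23}$ is multiplied by a real factor $c$,
\begin{equation}
\cB_-(c)=(0.703-1.160\,c+1.158\,c^2)\times10^{-6},
\end{equation}
which stays between $0.41\times10^{-6}$ and $0.71\times10^{-6}$ for $0\le c\le1$.
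This matters because $\cM_{23}$ depends strongly on the poorly known constant $\delta C_{\overline\parallel}=(-735\pm293)\,\mathrm{GeV}^4$~\cite{Huang}.

The transition uncertainty can be estimated by treating it as independent rescalings of the two assignments by $1+r_{13}$ and $1+r_{23}$.
In the selected region, the linear responses are
\begin{equation}
\label{eq:response}
10^6\,\Delta\cB_+=2.57\,r_{13}+3.48\,r_{23},\qquad
10^6\,\Delta\cB_-=0.25\,r_{13}+1.15\,r_{23}.
\end{equation}
The error of $\cB_-$ is then at most about one third of that of $\cB_+$.
This is only an estimate, since it ignores changes in the shapes of the form factors.

\subsection{Angular asymmetries}
\label{sec:5-3}

For the neutron channel, Eq.~\eqref{eq:reflection} gives
\begin{equation}
\AFB(z_{13})=0.023177+0.91996\,(0.023177-0.000446)=0.0441 .
\end{equation}
The mass dependence changes qualitatively.
In each of the ten $m(n\bar p)$ bins of Ref.~\cite{GH}, the forward-minus-backward rate has $\cN_{\mathrm{inc}}>0$ and $\cN_{\mathrm{int}}<0$.
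The physical value $\cN_{\mathrm{inc}}-\cN_{\mathrm{int}}$ is therefore positive in all ten bins.
The compensation between low and high masses reported there results from the choice $\delta=0$, which Section~\ref{sec:3-2} excludes.

The incoherent value of $\AFB(z_{23})$ was not published, but the value for assignment $13$ alone is $0.858$~\cite{GH}.
With $\cB_{13}=\cB_{\mathrm{inc}}-\cB_{23}$, the relation $\cN_-=2\cN_{13}+2\cN_{23}-\cN_+$ gives
\begin{equation}
\label{eq:z23}
\begin{aligned}
\AFB(z_{23})&=\frac{2(0.858)(3.2865)+2(0.0742)A_{\mathrm{FB},23}-(0.856)(3.2206)}{3.5008}\\
&=0.8235(14)+0.0424\,A_{\mathrm{FB},23}.
\end{aligned}
\end{equation}
Equation~\eqref{eq:ownframe} confines this asymmetry to $[0.785,0.862]$.
The strong forward peaking in the $p\bar p$ frame thus survives.

In the $\Lambda$ channel, the two full-region asymmetries are similar at $\delta=0$, with values $0.311$ and $0.380$.
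The physical sign separates them to $0.022$ and $0.555$.
Their difference is a test of the sign that needs neither an absolute normalization nor a spin measurement.

\subsection{$\Lambda$ polarization}
\label{sec:5-4}

The longitudinal polarization is $-0.596$ in the full region and $-0.822$ after selection.
The cut still makes it more negative, but interference now weakens it in both regions.
In the selected region, the sign change reduces the negative-helicity rate from $2.95\times10^{-6}$ to $0.64\times10^{-6}$.
The positive-helicity rate moves only from $0.070\times10^{-6}$ to $0.062\times10^{-6}$.
The selected transverse and normal components both reverse sign.

The bounds of Section~\ref{sec:4-3} use the isolated selected values $\cP_{L,13}=-0.817$ and $\cP_{L,23}=-0.997$~\cite{GH}.
Allowing for rounding, and with rates in units of $10^{-6}$, these give $0.2531\le x_{13}\le0.2541$, $x_{23}\le0.0451$ and $\epsilon\le0.0419$.
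For $c=1$, Eq.~\eqref{eq:band} becomes
\begin{equation}
\label{eq:bandnum}
0.086\times10^{-6}\le(1+\cP_L)\,\cB\le0.180\times10^{-6}
\end{equation}
for all phase functions in Eq.~\eqref{eq:family}.
A measured rate therefore constrains the polarization without any knowledge of the phases.
For example, $\cB=0.55\times10^{-6}$ implies $-0.85\le\cP_L\le-0.67$, whereas $\cP_L=-0.954$ requires $\cB>1.8\times10^{-6}$.

If $c$ is also left free, Eq.~\eqref{eq:freec} gives
\begin{equation}
\label{eq:freecnum}
\sqrt{\tfrac12(1+\cP_L)}\;\ge\;\frac{0.2179}{\sqrt{10^6\,\cB}}-0.0419 .
\end{equation}
Both inequalities hold at the adopted normalization of $\cM_{13}$.

\subsection{CP asymmetry and comparison with experiment}
\label{sec:5-5}

The CP-averaged selected rate $\cB_{\mathrm{av}}(\delta)$ is a constant $\cB_0$ plus a sinusoid in $\delta$, so that $\cB_{\mathrm{av}}(\delta)+\cB_{\mathrm{av}}(\delta+\pi)=2\cB_0$.
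The scan of Ref.~\cite{GH} has $73$ points on $[-\pi,\pi]$, corresponding to steps of $5^\circ$, and it contains the opposite of every sampled phase.
Its extreme values, $0.669\times10^{-6}$ and $3.014\times10^{-6}$, therefore add up to $2\cB_0$.
With the published $\cB_{\mathrm{av}}(0)=3.000\times10^{-6}$, which follows from $\cB_+$ and $A_{\mathrm{CP}}(0)=0.693\%$,
\begin{equation}
\label{eq:cp}
\cB_{\mathrm{av}}(\pi)=0.683(1)\times10^{-6},\qquad
A_{\mathrm{CP}}(\pi)=\frac{\cB_-}{\cB_{\mathrm{av}}(\pi)}-1=+2.5(2)\% .
\end{equation}

This reconstruction can be checked.
The published minimum at $-170^\circ$ fixes the remaining coefficient, giving $10^6\cB_{\mathrm{av}}=1.8415+1.1585\cos\delta+0.182\sin\delta$.
The particle rate is $10^6\cB=1.860557+1.160213\cos\delta+0.294235\sin\delta$~\cite{GH}.
The resulting asymmetry ranges from $-7.2\%$ at $-125^\circ$ to $+8.4\%$ at $135^\circ$.
Within rounding, this reproduces the published range $[-7.19,+8.50]\%$, which was not used as an input.

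LHCb finds a ratio $R=(5.1\pm1.3\pm0.3)\times10^{-2}$ to $\Lambda_b^0\to\Lambda K^+K^-$, with the mass cut applied to both modes~\cite{LHCb26}.
Reference~\cite{GH} converted it into an upper envelope using the 2016 normalization~\cite{LHCb16}.
That measurement has been superseded by $\cB(\Lambda_b^0\to\Lambda K^+K^-)=(10.7\pm0.3\pm0.4\pm1.1)\times10^{-6}$~\cite{LHCb25}.
If $f_{KK}\le1$ is the fraction of this rate below the cut, then
\begin{equation}
\label{eq:exp}
\cB_{\mathrm{av}}^{\mathrm{exp}}=f_{KK}\,(0.55\pm0.16)\times10^{-6}.
\end{equation}
The statistical and higher-order transition errors quoted for $\cB_{\mathrm{av}}(0)$ are $0.33\times10^{-6}$ and $0.73\times10^{-6}$~\cite{GH}.
Scaling them according to Eq.~\eqref{eq:response} gives the estimate
\begin{equation}
\cB_{\mathrm{av}}=(0.68\pm0.11\pm0.24)\times10^{-6},
\end{equation}
which does not include the uncertainty of the pair form factors.

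The central prediction is $1.25$ times the envelope obtained for $f_{KK}=1$, compared with $5.5$ times at $\delta=0$.
The fraction $f_{KK}$ has not been measured.
Six of the ten equally populated Dalitz bins of Ref.~\cite{LHCb25} lie below $m(K^+K^-)=2.88\,\mathrm{GeV}$, which suggests $f_{KK}\approx0.6$ before efficiency corrections.
The experimental value would then be $(0.33\pm0.09)\times10^{-6}$.
The prediction would be high by a factor of two, or about $1.2$ times the combined uncertainty, instead of by a factor of nine.

Finally, take the particle rate to lie below $0.86\times10^{-6}$, two standard deviations above the envelope.
Equation~\eqref{eq:bandnum} then requires $\cP_L\ge-0.90$ for any strong phases.
Equation~\eqref{eq:freecnum} requires $\cP_L\ge-0.93$ even if the normalization of $\cM_{23}$ is arbitrary.
The physical value $-0.822$ satisfies both conditions, and the value $-0.954$ satisfies neither.

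\section{Conclusions}
\label{sec:6}

The relative phase of the two factorizable contributions to $\Lambda_b^0\to np\bar p$ and $\Lambda_b^0\to\Lambda p\bar p$ has been determined.
Exchange of the two final baryons gives a minus sign, and the flavor conventions of the leading form factors do not compensate it.
In the neutron channel, the antisymmetry of the exact $\Delta I=3/2$ amplitude rules out any other constant, operator-independent phase.

At the inputs of Ref.~\cite{GH}, the $n\bar p$-frame asymmetry is $0.0441$, with no compensation between mass bins.
In the $\Lambda$ channel, the full-region asymmetries are $0.022$ and $0.555$, and the mass cut changes the longitudinal polarization from $-0.596$ to $-0.822$.
The selected CP-averaged branching fraction is $0.68\times10^{-6}$, with a CP asymmetry of $+2.5\%$.
This rate is compatible with the LHCb result within the estimated uncertainties.

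The numerical values inherit the model dependence of the form factors and of $N_c^{\mathrm{eff}}$, and rescattering may add phases in the $\Lambda$ channel.
The inequality between the selected rate and the polarization does not depend on such phases.
It can be tested by measuring the $\Lambda$ polarization together with the $\Lambda K^+K^-$ rate below the same cut.

\appendix

\section{Overlaps in the chiral limit}
\label{app:A}

The results of Section~\ref{sec:5} take the published integrals to follow the printed amplitudes, with the neutral pair constants of Eq.~\eqref{eq:constants}.
This appendix checks that no further sign is hidden in them.
The check is approximate and plays no part in the derivation of Eq.~\eqref{eq:main}.

Neglect the final-baryon masses and keep only $f_1=g_1$, $f_S=g_P$, $F_1$, $g_A$, $F_S$ and $G_P$.
The neutral density term is dropped, since it is absent from the $\Lambda$ channel and from the tree amplitude.
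Define
\begin{equation}
X=(\bar u_2\gamma^\mu P_Lu_0)(\bar u_1\gamma_\mu P_Lv_3),\qquad
Z=(\bar u_2P_Lu_0)(\bar u_1P_Rv_3).
\end{equation}
Equation~\eqref{eq:fierz} and the companion identity $(\bar u_1\gamma^\mu P_Lu_0)(\bar u_2\gamma_\mu P_Rv_3)=2Z$ give
\begin{equation}
\begin{aligned}
\cM_{13}&=\sqrt2\,G_F\big[f_1^p\kappa^{VA}(F_1+g_A)^{qu}X+f_S^p\kappa^{SP}(F_S+G_P)^{qu}Z+\cdots\big],\\
\cM_{23}&=\sqrt2\,G_Ff_1^Y\,[-h_LX+2h_RZ],\qquad
h_{L,R}=\sum_f(\beta_f^+F_1^{ff}\pm\beta_f^-g_A^{ff}).
\end{aligned}
\end{equation}
The omitted terms have other final chiralities and do not interfere with $X$ or $Z$, which are themselves orthogonal.
The spin sums are $\sum|X|^2=16(p_1\cdot p_2)(P\cdot p_3)$ and $\sum|Z|^2=4(P\cdot p_2)(p_1\cdot p_3)$.
Hence
\begin{equation}
\label{eq:overlap}
\begin{aligned}
\sum\cM_{13}^*\cM_{23}=16G_F^2f_1^Y\big[&-2f_1^p\,\kappa^{VA*}(F_1+g_A)^{qu}\,h_L\,(p_1\cdot p_2)(P\cdot p_3)\\
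&+f_S^p\,\kappa^{SP*}(F_S+G_P)^{qu}\,h_R\,(P\cdot p_2)(p_1\cdot p_3)\big].
\end{aligned}
\end{equation}

The fit of Ref.~\cite{Huang} has $(C_\parallel,\delta C_\parallel,C_{\overline\parallel},\delta C_{\overline\parallel})=(150.8,31.9,27.4,-735.0)\,\mathrm{GeV}^4$.
Apart from their common positive shape, the pair form factors are then
\begin{equation}
(F_1^{uu},F_1^{dd},g_A^{uu},g_A^{dd})=(260.5,\,68.5,\,540.4,\,532.6)\,\mathrm{GeV}^4 .
\end{equation}
Both charged combinations $(F_1+g_A)^{qu}$ are positive, and the fitted $(F_S+G_P)^{su}$ is negative.

For the neutron tree amplitude, only the first term of Eq.~\eqref{eq:overlap} is present, and it has the sign of $-a_1a_2$.
At $N_c^{\mathrm{eff}}\to\infty$ the tree terms dominate and $a_1a_2<0$, so the overlap is positive.
Reference~\cite{GH} indeed reports constructive interference at $\delta=0$ in this limit.

For the $\Lambda$ channel, use the coefficients tabulated in Ref.~\cite{GH} at $N_c^{\mathrm{eff}}=3$.
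In units of $-10^{-4}\lambda_t$,
\begin{equation}
\begin{aligned}
&\kappa^{VA}\simeq-373-276i,\qquad \kappa^{SP}\simeq1189+169i,\\
&(\beta_u^+,\beta_d^+,\beta_u^-,\beta_d^-)\simeq(-97.0-9.5i,\;58.4+1.5i,\;34.5-4.5i,\;191.6).
\end{aligned}
\end{equation}
These give $h_L\propto9.9-0.5i$ and $h_R\propto-14.2$, with the same positive unit.
The two terms of Eq.~\eqref{eq:overlap} then have phases of about $-39^\circ$ and $-8^\circ$ everywhere in the Dalitz plot.
The published selected overlap has phase $-\arctan(0.294235/1.160213)\simeq-14^\circ$, which lies between them.
An additional sign would have moved it by $180^\circ$.
The check thus supports identifying the $\delta=0$ results of Ref.~\cite{GH} with $\cM_{13}+\cM_{23}$ in both channels.

\begin{thebibliography}{99}
\small
\bibitem{GHR} C.~Q.~Geng, Y.~K.~Hsiao and E.~Rodrigues, Phys. Rev. D \textbf{94}, 014027 (2016), arXiv:1603.05602.
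\bibitem{HGR} Y.~K.~Hsiao, C.~Q.~Geng and E.~Rodrigues, Sci. Rep. \textbf{9}, 1358 (2019), arXiv:1806.00861.
\bibitem{Skyrme} C.~Q.~Geng and C.~Han, \emph{Purely baryonic weak decays of heavy baryons in Skyrme model}, arXiv:2603.12735.
\bibitem{LHCb26} LHCb Collaboration, JHEP \textbf{08} (2026) 040, arXiv:2605.04348.
\bibitem{GH} C.~Q.~Geng and C.~Han, \emph{Angular analysis of the purely baryonic decays $\Lambda_b^0\to np\bar p$ and $\Lambda_b^0\to\Lambda p\bar p$}, arXiv:2611.12630.
\bibitem{Peskin} M.~E.~Peskin and D.~V.~Schroeder, \emph{An Introduction to Quantum Field Theory} (Addison-Wesley, 1995), Chapter 4.
\bibitem{Guberina} B.~Guberina, S.~Nussinov, R.~D.~Peccei and R.~R\"uckl, Phys. Lett. B \textbf{89}, 111 (1979).
\bibitem{BlockDalitz} M.~M.~Block and R.~H.~Dalitz, Phys. Rev. Lett. \textbf{11}, 96 (1963).
\bibitem{AKL} A.~Ali, G.~Kramer and C.~D.~L\"u, Phys. Rev. D \textbf{58}, 094009 (1998).
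\bibitem{BSW} M.~Bauer, B.~Stech and M.~Wirbel, Z. Phys. C \textbf{34}, 103 (1987).
\bibitem{Cabibbo} N.~Cabibbo, Phys. Rev. Lett. \textbf{10}, 531 (1963).
\bibitem{CHT} C.~K.~Chua, W.~S.~Hou and S.~Y.~Tsai, Phys. Rev. D \textbf{66}, 054004 (2002).
\bibitem{Huang} X.~Huang, Y.~K.~Hsiao, J.~Wang and L.~Sun, \emph{Angular asymmetries in $B\to\Lambda\bar pM$ decays}, arXiv:2201.07717.
\bibitem{HuangReview} X.~Huang, Y.~K.~Hsiao, J.~Wang and L.~Sun, Adv. High Energy Phys. \textbf{2022}, 4343824 (2022), arXiv:2109.02897.
\bibitem{DLM} W.~Detmold, C.~Lehner and S.~Meinel, Phys. Rev. D \textbf{92}, 034503 (2015).
\bibitem{DM} W.~Detmold and S.~Meinel, Phys. Rev. D \textbf{93}, 074501 (2016).
\bibitem{ChuaHou} C.~K.~Chua and W.~S.~Hou, Eur. Phys. J. C \textbf{29}, 27 (2003); M.~Suzuki, J. Phys. G \textbf{29}, B15 (2003).
\bibitem{LHCb16} LHCb Collaboration, JHEP \textbf{05} (2016) 081, arXiv:1603.00413.
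\bibitem{LHCb25} LHCb Collaboration, Phys. Rev. Lett. \textbf{134}, 101802 (2025), arXiv:2411.15441.
\end{thebibliography}

\end{document}
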